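# A SHORT DIAGONALIZATION OF THE COMPACTIFIED TRIGONOMETRIC RUIJSENAARS-SCHNEIDER MODEL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Van Diejen and Vinet diagonalized the compactified trigonometric Ruijsenaars-Schneider model by a symmetric unitary kernel built from Macdonald polynomials. We give an elementary and self-contained proof of their theorem, including the product formula for the normalization constant. The proof rests on the cyclic symmetry of the Weyl alcove. Together with one factorized polynomial, this symmetry determines the spectrum and reduces the normalization to an interpolation problem in one variable. It also forces the spectral measure to equal the spatial measure, which gives the self-duality and all the norms. Neither the Aomoto-Ito-Macdonald sum nor Macdonald's evaluation and symmetry theorems are used. All sums are finite, and all positive couplings are treated at once.

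## Contents

1. Introduction
2. The quantum system
3. Difference operators
4. Wave functions
5. Miscellanea

## 1. Introduction

Among the integrable systems studied by Ruijsenaars in [R2] is one with Hamiltonian

$$H=\sum_{1\le j\le N+1}\cos(p_j)\prod_{k\ne j}\Big(1-\frac{\sin^2(\frac{\alpha g}{2})}{\sin^2\frac{\alpha}{2}(x_j-x_k)}\Big)^{1/2},\tag{1.1}$$

whose center-of-mass phase space can be completed to $\mathbb{CP}^N$. Van Diejen and Vinet [DV] quantized this system on a finite lattice, under the condition that $2\pi/\alpha-(N+1)g$ be a positive integer $M$. Their main result, Theorem 2.2 below, is an explicit orthonormal eigenbasis that is symmetric in the spatial and spectral variables.

Their proof imports two substantial results. The first is the theory of Macdonald polynomials for generic parameters, in particular the evaluation formula and Koornwinder's symmetry [M1, Ch. VI.6]. The second is the infinite summation formula of Aomoto, Ito and Macdonald [A, I, M2], which is truncated twice and continued analytically to obtain the normalization. The extension to other root systems by van Diejen and Emsiz [DE] relies on the same two inputs. Görbe and Hallnäs [GH] treat further couplings, also by way of Macdonald polynomials. Van Diejen and Görbe [DG1] construct an eigenbasis directly from the spectral theorem and a recurrence, even at the elliptic level, but they return to [DV] to identify the trigonometric spectrum.

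Here we prove the whole theorem without either input. The lattice is invariant under a rotation of order $N+1$, and on the spectral side this rotation is multiplication by a character $\chi$. As a result, the nontrivial powers of $\chi$ are orthogonal to all symmetric polynomials of degree less than $M$. This property characterizes the orthogonality measure up to a factor. The spectral measure has it too, so the two measures are proportional, and self-duality follows. Applying the same property to one explicit product gives the total mass.

Several ingredients are borrowed. Lemma 3.1 is contained in [DV]. Lemma 3.2 and the principle behind Lemma 3.3 are Macdonald's [M1, Ch. VI]. The recurrence of Lemma 3.4 and the dual orthogonality derived from it appear in [DG1], which is the closest earlier work; such a recurrence also underlies Koornwinder's proof. For $g=1$ the rotation is the simple current symmetry of conformal field theory [DMS]. For $N=1$ our characterization of the measure is a known property of persymmetric Jacobi matrices [BG, GTVZ]. Evaluating a sum by locating its zeros in an auxiliary variable is a familiar device, used for instance in [GX]. What appears to be new is Lemma 4.2 and the way the rotation is used in Propositions 4.3–4.5.

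Sect. 2 fixes the notation and states the theorem. Sect. 3 establishes four elementary properties of the difference operators, and Sect. 4 proves the theorem. Sect. 5 contains consequences and comments.

*Note:* Besides linear algebra, we use only the Vandermonde determinant and the fact that Schur functions are unitriangular in the monomial basis [M1, Ch. I]. Even the commutativity of the Hamiltonians on the lattice, which [DV] takes from [R1], comes out of the proof.

## 2. The quantum system

### 2.1. Notation

Fix integers $N,M\ge1$ and a real number $g>0$, and put

$$n=N+1,\qquad L=ng+M,\qquad \alpha=2\pi/L,\qquad q^y=e^{i\alpha y},\qquad s(y)=\sin(\alpha y/2).$$

For $0<y<L$ we have $|1-q^y|=2s(y)>0$.

Let $\mathbb E=\{x\in\mathbb R^n\mid x_1+\dots+x_n=0\}$. The positive roots are $A_N^+=\{\mathbf e_j-\mathbf e_k\mid j<k\}$, and they span the root lattice $Q$. The fundamental weights are

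$$\omega_r=\mathbf e_1+\dots+\mathbf e_r-\tfrac rn(\mathbf e_1+\dots+\mathbf e_n),\qquad r=1,\dots,N.$$

They generate the weight lattice $\Lambda$ and the dominant cone $\Lambda^+$. We put $\varrho=\omega_1+\dots+\omega_N$ and $\rho=g\varrho$, and we write $\kappa\preceq\lambda$ if $\lambda-\kappa$ is a (possibly empty) sum of positive roots. For $\mu=l_1\omega_1+\dots+l_N\omega_N$ we set

$$l_0=M-(l_1+\dots+l_N),\qquad |\mu|=l_1+2l_2+\dots+Nl_N .$$

The last coordinate of $\mu$ is then $\mu_n=-|\mu|/n$. Let $\Lambda_d^+$ consist of the dominant weights with $l_1+\dots+l_N\le d$. Thus $\Lambda_M^+$ is given by $l_0,\dots,l_N\ge0$, and $\Lambda^+_{M-1}$ is its subset where $l_0>0$.

A finite set $I\subset\Lambda^+$ is called *saturated* if it contains every dominant $\kappa\preceq\lambda$ whenever it contains $\lambda$. The sets $\Lambda_d^+$ are saturated, because $l_1+\dots+l_N=\mu_1-\mu_n$ is nonnegative on positive roots. We write

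$$m_\lambda(x)=\sum_{\kappa\in S_n(\lambda)}q^{\langle\kappa,x\rangle},\qquad E_r=m_{\omega_r},\qquad \mathcal P(I)=\operatorname{Span}\{m_\lambda\mid\lambda\in I\},\qquad \mathcal P_d=\mathcal P(\Lambda_d^+).$$

The product $m_\lambda m_\mu$ equals $m_{\lambda+\mu}$ plus an integer combination of $m_\kappa$ with $\kappa\prec\lambda+\mu$. In particular, a product of at most $d$ of the functions $E_r$ lies in $\mathcal P_d$. With the convention $E_0=E_n=1$ we have

$$\prod_{j=1}^n(1-uq^{x_j})=\sum_{r=0}^n(-u)^rE_r(x).\tag{2.1}$$

The *gaps* of $x\in\mathbb E$ are the $n$ numbers $x_1-x_2,\ \dots,\ x_N-x_n,\ L-(x_1-x_n)$. The *alcove* is the set where all gaps are positive. The gaps of $\rho+\mu$ are $g+l_1,\dots,g+l_N,g+l_0$, so the lattice $\rho+\Lambda_M^+$ lies in the alcove.

**Lemma 2.1** (Separation). *The functions $E_1,\dots,E_N$ separate the points of the alcove.*

*Proof.* By (2.1), their values at $x$ determine the set $\{x_1,\dots,x_n\}+L\mathbb Z$. The coordinates of $x$ are $n$ consecutive elements of this set, in decreasing order. Moving such a window by one place changes its sum by $L$, so only one window has sum zero. □

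### 2.2. The theorem

For $r=1,\dots,N$, the Macdonald-Ruijsenaars operator $D_r$ is

$$(D_rf)(x)=\sum_{\nu\in S_n(\omega_r)}V_\nu(x)f(x+\nu),\qquad V_\nu(x)=\frac{\Pi(x+g\nu)}{\Pi(x)},\qquad \Pi(x)=\prod_{\mathbf a\in A_N^+}s(\langle\mathbf a,x\rangle).$$

Since $\langle\mathbf a,\nu\rangle\in\{0,\pm1\}$, this $V_\nu$ agrees with [DV, (3.4)]. The quantum Hamiltonians act in $L^2(\rho+\Lambda_M^+)$, with counting measure, by

$$(\hat{\mathcal H}_r^+f)(\rho+\mu)=\sum_{\substack{\nu\in S_n(\omega_r)\\ \mu+\nu\in\Lambda_M^+}}\big(V_\nu(\rho+\mu)V_{-\nu}(\rho+\mu+\nu)\big)^{1/2}f(\rho+\mu+\nu),$$

together with $\hat{\mathcal H}_r^-=\hat{\mathcal H}_{n-r}^+$ and $\hat{\mathcal H}_r=(\hat{\mathcal H}_r^++\hat{\mathcal H}_r^-)/2$. For $\mu\in\Lambda_M^+$ let

$$C_+(\mu)=\prod\frac{s(y)}{s(y+g)},\qquad C_-(\mu)=\prod\frac{s(y+1-g)}{s(y+1)},\qquad \Delta(\mu)=\frac1{C_+(\mu)C_-(\mu)}.\tag{2.2}$$

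Both products run over $\mathbf a\in A_N^+$ and the integers $0\le k<\langle\mathbf a,\mu\rangle$, with $y=\langle\mathbf a,\rho\rangle+k$. Since $g\le y\le L-g-1$, all the sines are positive. Finally, let $\mathcal N_0=\sum_{\mu\in\Lambda_M^+}\Delta(\mu)$.

**Theorem 2.2** (van Diejen and Vinet [DV, Sect. 4]). *Let $N,M\ge1$ and $g>0$.*

*(i) For each $\lambda\in\Lambda_M^+$ there is a unique $p_\lambda=m_\lambda+\sum_{\kappa\prec\lambda}c_{\lambda,\kappa}m_\kappa$ such that $D_rp_\lambda=E_r(\rho+\lambda)p_\lambda$ for $r=1,\dots,N$. The coefficients of this Macdonald polynomial are real.*

*(ii) The polynomials $P_\lambda=C_+(\lambda)p_\lambda$ satisfy $P_\lambda(\rho+\mu)=P_\mu(\rho+\lambda)$ for $\lambda,\mu\in\Lambda_M^+$. In particular $P_\lambda(\rho)=1$.*

*(iii) The functions*

$$\Psi_\lambda(\rho+\mu)=\mathcal N_0^{-1/2}\Delta(\lambda)^{1/2}\Delta(\mu)^{1/2}P_\lambda(\rho+\mu),\qquad\lambda\in\Lambda_M^+,$$

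*form an orthonormal basis of $L^2(\rho+\Lambda_M^+)$. The operators $\hat{\mathcal H}_r^+$, $\hat{\mathcal H}_r^-$ and $\hat{\mathcal H}_r$ multiply $\Psi_\lambda$ by $E_r(\rho+\lambda)$, by its complex conjugate and by its real part, respectively.*

*(iv) The normalization constant is*

$$\mathcal N_0=2^{N(M-1)}(N+1)\prod_{j=1}^N\prod_{k=1}^{M-1}\sin\frac\alpha2(k+jg).$$

## 3. Difference operators

### 3.1. The weighted Hilbert space

**Lemma 3.1** (Boundary conditions and balance). *Let $\mu\in\Lambda_M^+$ and $\nu\in S_n(\omega_r)$. If $\mu+\nu\notin\Lambda_M^+$, then $V_\nu(\rho+\mu)=0$. Otherwise $V_\nu(\rho+\mu)>0$ and*

$$\Delta(\mu)V_\nu(\rho+\mu)=\Delta(\mu+\nu)V_{-\nu}(\rho+\mu+\nu).\tag{3.1}$$

*Proof.* The function $\Pi$ is positive on the alcove and zero on its boundary. Adding $\nu$ to $\mu$ changes each $l_j$, $0\le j\le N$, by some $d_j\in\{0,\pm1\}$. The gaps of $\rho+\mu+g\nu$ are therefore $l_j+g(1+d_j)\ge0$. Such a gap vanishes exactly when $l_j=0$ and $d_j=-1$, that is, when $l_j+d_j<0$. This proves the claims about the sign.

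We check (3.1) one positive root at a time. Let $\langle\mathbf a,\nu\rangle=1$ and $y=\langle\mathbf a,\rho+\mu\rangle$. Then $\mathbf a$ contributes $s(y+g)/s(y)$ to $V_\nu(\rho+\mu)$ and $s(y+1-g)/s(y+1)$ to $V_{-\nu}(\rho+\mu+\nu)$. By (2.2), it contributes the quotient of these two numbers to $\Delta(\mu+\nu)/\Delta(\mu)$. The case $\langle\mathbf a,\nu\rangle=-1$ follows by exchanging $\mu$ and $\mu+\nu$, and the other roots contribute nothing. □

Let $\mathsf H$ be the space of complex functions on $\rho+\Lambda_M^+$, with inner product

$$(f,h)_\Delta=\sum_{\mu\in\Lambda_M^+}f(\rho+\mu)\overline{h(\rho+\mu)}\,\Delta(\mu).$$

By Lemma 3.1, $D_r$ acts in $\mathsf H$, compatibly with the restriction of functions from $\mathbb E$. Because $-S_n(\omega_r)=S_n(\omega_{n-r})$, the identity (3.1) gives

$$D_r^*=D_{n-r}\ \text{ in }\mathsf H,\qquad \hat{\mathcal H}_r^+=\Delta^{1/2}D_r\Delta^{-1/2}.\tag{3.2}$$

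### 3.2. Joint eigenfunctions

**Lemma 3.2** (Triangularity). *For $\lambda\in\Lambda^+$, the difference $D_rm_\lambda-E_r(\rho+\lambda)m_\lambda$ is a linear combination of the $m_\kappa$ with $\kappa\prec\lambda$.*

*Proof.* Put $a_\beta(x)=\sum_{\tau\in S_n}\operatorname{sgn}(\tau)q^{\langle\tau\beta,x\rangle}$. By Vandermonde's formula, $\Pi$ is a constant multiple of $a_\varrho$. Hence

$$a_\varrho(x)(D_rm_\lambda)(x)=\sum_\nu a_\varrho(x+g\nu)m_\lambda(x+\nu)=\sum_{\tau\in S_n}\sum_{\kappa\in S_n(\lambda)}\operatorname{sgn}(\tau)E_r(\tau\rho+\kappa)\,q^{\langle\tau\varrho+\kappa,x\rangle}.$$

This sum is antisymmetric. Its exponents satisfy $\tau\varrho+\kappa\preceq\varrho+\lambda$, with equality only for $\tau=\mathrm{id}$ and $\kappa=\lambda$. So it equals $E_r(\rho+\lambda)a_{\varrho+\lambda}$ plus a combination of $a_{\varrho+\kappa}$ with dominant $\kappa\prec\lambda$. Now divide by $a_\varrho$, and recall that the Schur function $a_{\varrho+\kappa}/a_\varrho$ is $m_\kappa$ plus lower monomials. □

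We call a nonzero $\phi\in\mathsf H$ an *eigenfunction at* $y\in\mathbb E$ if $D_r\phi=E_r(y)\phi$ for $r=1,\dots,N$. Let $\mathsf H(I)\subset\mathsf H$ denote the restriction of $\mathcal P(I)$ to the lattice.

**Lemma 3.3** (Orthogonalization). *If $I$ is saturated, then $\mathsf H(I)$ has an orthogonal basis of eigenfunctions at points of $\rho+I$.*

*Proof.* List $I$ in an order that refines $\prec$. Apply the Gram-Schmidt process to the restricted $m_\lambda$, discarding any zero vectors. Let $\phi$ be the vector obtained from $m_\lambda$, and let $U$ be the span of its predecessors. By Lemma 3.2, $U$ is stable under all $D_r$, and $D_r\phi-E_r(\rho+\lambda)\phi\in U$. By (3.2), $U^\perp$ is stable as well, so the same vector lies in $U^\perp$. Hence it is zero. □

By Lemma 2.1, every function on the lattice is a polynomial in the $E_r$. Thus $\mathsf H(I)=\mathsf H$ for large $I$, and $\mathsf H$ has an orthogonal basis of eigenfunctions. In particular the $D_r$ are commuting normal operators in $\mathsf H$, and eigenfunctions with different joint eigenvalues are orthogonal.

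**Lemma 3.4** (Recurrence). *There are polynomials $R_\lambda$, $\lambda\in\Lambda_M^+$, each equal to $C_+(\lambda)m_\lambda$ plus a real combination of $m_\kappa$ with $\kappa\prec\lambda$, such that every eigenfunction $\phi$ at $y$ satisfies*

$$\phi(\rho+\lambda)=R_\lambda(y)\,\phi(\rho).$$

*In particular, an eigenfunction is nonzero at $\rho$, and its eigenvalues determine it up to a factor.*

*Proof.* Put $R_0=1$ and use induction on $\langle\lambda,\varrho\rangle$. For $\lambda\ne0$, choose $r\ge1$ with $l_r(\lambda)>0$ and let $\mu=\lambda-\omega_r\in\Lambda_M^+$. Define $R_\lambda$ by

$$\sum_{\substack{\nu\in S_n(\omega_r)\\ \mu+\nu\in\Lambda_M^+}}V_\nu(\rho+\mu)R_{\mu+\nu}=E_rR_\mu .$$

By (2.2), the coefficient of $R_\lambda$ is $V_{\omega_r}(\rho+\mu)=C_+(\mu)/C_+(\lambda)>0$. The other terms on the left have $\mu+\nu\prec\lambda$. So $R_\lambda$ is well defined and has the stated form. The eigenvalue equation $(D_r\phi)(\rho+\mu)=E_r(y)\phi(\rho+\mu)$ is the same recurrence for the values of $\phi$. □

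## 4. Wave functions

### 4.1. The rotation

Let $\sigma$ be the permutation of $\Lambda_M^+$ given by $l_j(\sigma\mu)=l_{j-1}(\mu)$, with indices modulo $n$. Then $\sigma^c(0)=M\omega_c$ for $c=1,\dots,N$. Let

$$\chi(\mu)=e^{2\pi i\langle\omega_1,\mu\rangle}=e^{-2\pi i|\mu|/n}.$$

This is a character of $\Lambda$ that is trivial on $Q$, and hence constant on $S_n$-orbits. We also write $\chi$ for the element $\rho+\mu\mapsto\chi(\mu)$ of $\mathsf H$.

If $x=\rho+\mu$, a comparison of gaps shows that $\rho+\sigma\mu=(x_n,x_1,\dots,x_N)+L\omega_1$. Consequently

$$m_\kappa(\rho+\sigma\mu)=\chi(\kappa)\,m_\kappa(\rho+\mu).\tag{4.1}$$

**Lemma 4.1** (Rotation). *If $\phi$ is an eigenfunction at $\rho+\lambda$ with $\lambda\in\Lambda_M^+$, then $\chi\phi$ is an eigenfunction at $\rho+\sigma\lambda$.*

*Proof.* We have $D_r(\chi\phi)=\chi(\omega_r)\,\chi D_r\phi$, and $\chi(\omega_r)E_r(\rho+\lambda)=E_r(\rho+\sigma\lambda)$ by (4.1). □

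### 4.2. A factorized polynomial

For $u\in\mathbb C$ let

$$F_u(x)=\prod_{k=1}^{M-1}\prod_{j=1}^n\big(1-u\,q^{k+x_j-\rho_n}\big).$$

By (2.1), $F_u\in\mathcal P_{M-1}$. Moreover

$$F_1(\rho)=\prod_{k=1}^{M-1}\prod_{j=0}^N(1-q^{k+jg})\ne0,\tag{4.2}$$

since $0<k+jg<L$. Let $\mathbf 1_\rho\in\mathsf H$ be the indicator function of the point $\rho$.

**Lemma 4.2** (Localization). *For $b=0,\dots,M-1$, the following identity holds in $\mathsf H$:*

$$\sum_{c=0}^Ne^{-2\pi ibc/n}\,\chi^c\,F_{q^{-b/n}}=\begin{cases}nF_1(\rho)\,\mathbf 1_\rho&\text{if }b=0,\\ 0&\text{if }b>0.\end{cases}\tag{4.3}$$

*Proof.* At $\rho+\mu$, the left side is $nF_{q^{-b/n}}(\rho+\mu)$ if $n$ divides $b+|\mu|$, and zero otherwise. Suppose $b+|\mu|=nk$. Since $0\le|\mu|\le NM$, we have $0\le k\le M-1$. If $k\ge1$, then $F_{q^{-b/n}}(\rho+\mu)$ contains the factor $1-q^{-b/n+k+\mu_n}$, which is zero because $\mu_n=-|\mu|/n$. If $k=0$, then $b=0$ and $\mu=0$. □

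### 4.3. The eigenbasis

**Proposition 4.3** (Diagonalization). *The space $\mathsf H$ has an orthogonal basis $\phi_\lambda$, $\lambda\in\Lambda_M^+$, where $\phi_\lambda$ is an eigenfunction at $\rho+\lambda$ and*

$$\phi_\lambda(\rho+\mu)=R_\mu(\rho+\lambda),\qquad \phi_0=1,\qquad\phi_{\sigma\lambda}=\chi\phi_\lambda.\tag{4.4}$$

*The restriction map $\mathcal P_M\to\mathsf H$ is bijective, and for saturated $I\subset\Lambda_M^+$ one has*

$$\mathsf H(I)=\operatorname{Span}\{\phi_\lambda\mid\lambda\in I\}.\tag{4.5}$$

*Proof.* By (4.2) and (4.3), $\mathbf 1_\rho$ lies in $\sum_c\chi^c\,\mathsf H(\Lambda_{M-1}^+)$. By Lemmas 3.3 and 4.1, it is therefore a sum of eigenfunctions at points of $\rho+\Lambda_M^+$.

Take an orthogonal basis of $\mathsf H$ consisting of eigenfunctions. By Lemma 3.4, no basis vector is orthogonal to $\mathbf 1_\rho$. So each of them is an eigenfunction at some $\rho+\lambda$ with $\lambda\in\Lambda_M^+$. By the same lemma, different basis vectors give different $\lambda$. Since $\dim\mathsf H$ is the cardinality of $\Lambda_M^+$, every $\lambda$ occurs exactly once. Normalize by $\phi_\lambda(\rho)=1$. The three formulas in (4.4) then follow from Lemma 3.4, Lemma 3.2 with $\lambda=0$, and Lemma 4.1.

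The matrix $[R_\mu(\rho+\lambda)]$ is invertible, because its rows are the $\phi_\lambda$. Its columns are the restrictions of the $R_\mu$, which form a basis of $\mathcal P_M$. Hence restriction is bijective. Finally, Lemma 3.3 gives the inclusion $\subset$ in (4.5), and both sides have the same dimension. □

From now on we identify $\mathcal P_M$ with $\mathsf H$. By (4.4), $\chi^c=\phi_{M\omega_c}$ for $c=1,\dots,N$. Since $M\omega_c\notin\Lambda_{M-1}^+$, it follows from (4.5) that

$$(\chi^cf,1)_\Delta=(f,\chi^{n-c})_\Delta=0\qquad\text{for }f\in\mathcal P_{M-1},\ c=1,\dots,N.\tag{4.6}$$

Both remaining propositions rest on this relation.

**Proposition 4.4** (Normalization). *One has*

$$\mathcal N_0=n\prod_{j=1}^N\prod_{k=1}^{M-1}(1-q^{k+jg}).$$

*Proof.* By (2.1), the coefficient of $u^d$ in $F_u$ lies in $\mathcal P(I_d)$, where $I_d$ is the saturated set of all $\kappa\in\Lambda_{M-1}^+$ with $|\kappa|\equiv d \pmod n$. If $n$ does not divide $d$, then $0\notin I_d$, so this coefficient is orthogonal to $\phi_0=1$ by (4.5). Hence

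$$(F_u,1)_\Delta=G(u^n)$$

for a polynomial $G$ of degree at most $M-1$, with $G(0)=\mathcal N_0$.

Take the inner product of (4.3) with $1$. By (4.6), only the term $c=0$ survives. As $\Delta(0)=1$, we obtain

$$G(1)=nF_1(\rho),\qquad G(q^{-1})=\dots=G(q^{1-M})=0.$$

These $M-1$ zeros are distinct because $M<L$. Thus $G(v)=\mathcal N_0\prod_{k=1}^{M-1}(1-q^kv)$. Put $v=1$ and cancel the factors with $j=0$ in (4.2). □

**Proposition 4.5** (Self-duality). *For $\lambda\in\Lambda_M^+$ one has $(\phi_\lambda,\phi_\lambda)_\Delta=\mathcal N_0/\Delta(\lambda)$ and $\phi_\lambda=R_\lambda$.*

*Proof.* Put $w(\lambda)=1/(\phi_\lambda,\phi_\lambda)_\Delta$, and let $(\cdot,\cdot)_w$ be the inner product on $\mathsf H$ with weight $w$ in place of $\Delta$. The square matrix

$$\big[\,w(\lambda)^{1/2}R_\mu(\rho+\lambda)\Delta(\mu)^{1/2}\,\big]_{\lambda,\mu\in\Lambda_M^+}$$

has orthonormal rows by (4.4), and hence orthonormal columns. So the $R_\mu$ are orthogonal with respect to $w$.

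By (4.5), $\phi_\lambda$ is a combination of $m_\kappa$ with $\kappa\preceq\lambda$, and these all have $\chi(\kappa)=\chi(\lambda)$. Thus (4.1) gives, for $c=1,\dots,N$,

$$R_{M\omega_c}(\rho+\lambda)=\phi_\lambda(\rho+\sigma^c(0))=\chi(\lambda)^c .$$

In other words, $R_{M\omega_c}=\chi^c$. The $R_\kappa$ with $\kappa\in\Lambda_{M-1}^+$ span $\mathcal P_{M-1}$, so (4.6) also holds with $w$ in place of $\Delta$.

Now let $\lambda\ne0$, and choose $c\in\{1,\dots,N\}$ with $l_c(\lambda)>0$. Then $\kappa=\sigma^{-c}\lambda$ has $l_0(\kappa)>0$. Therefore $\phi_\lambda=\chi^c\phi_\kappa$ with $\phi_\kappa\in\mathcal P_{M-1}$. It follows that the functionals $(\cdot,1)_w$ and $(\cdot,1)_\Delta$ both vanish on the hyperplane spanned by the $\phi_\lambda$ with $\lambda\ne0$. Hence $w$ is proportional to $\Delta$. Since $w(0)=1/\mathcal N_0$ and $\Delta(0)=1$, we have $w=\Delta/\mathcal N_0$. This is the norm formula.

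In particular, the $R_\mu$ are orthogonal with respect to $\Delta$. By Lemma 3.4 and (4.5), both $R_\lambda$ and $\phi_\lambda$ then lie in $\operatorname{Span}\{m_\kappa\mid\kappa\preceq\lambda\}$ and are orthogonal to its hyperplane $\operatorname{Span}\{m_\kappa\mid\kappa\prec\lambda\}$. So they are proportional. They are equal because $R_\lambda(\rho)=\phi_0(\rho+\lambda)=1=\phi_\lambda(\rho)$. □

*Proof of Theorem 2.2.* Put $p_\lambda=R_\lambda/C_+(\lambda)$. By Lemma 3.4, it has the required form and real coefficients. The polynomial $D_rp_\lambda-E_r(\rho+\lambda)p_\lambda$ lies in $\mathcal P_M$ by Lemma 3.2, and it vanishes on the lattice because $R_\lambda=\phi_\lambda$. By Proposition 4.3, it is identically zero. Any other solution restricts to a multiple of $\phi_\lambda$, so it is a multiple of $p_\lambda$, and its leading coefficient makes it equal to $p_\lambda$. This proves (i).

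Thus $P_\lambda=R_\lambda=\phi_\lambda$, and (ii) is the first formula in (4.4). Part (iii) follows from Propositions 4.3 and 4.5, using (3.2) and $E_{n-r}=\overline{E_r}$. Part (iv) follows by taking absolute values in Proposition 4.4. □

*Remarks:* i. The polynomial $p_\lambda$ is the value at our parameters of the generic Macdonald polynomial with $t=q^g$. Indeed, for each dominant $\kappa\prec\lambda$, Lemma 2.1 supplies an index $r=r(\kappa)$ with $E_r(\rho+\kappa)\ne E_r(\rho+\lambda)$, and then

$$p_\lambda=\prod_{\kappa\prec\lambda}\frac{D_{r(\kappa)}-E_{r(\kappa)}(\rho+\kappa)}{E_{r(\kappa)}(\rho+\lambda)-E_{r(\kappa)}(\rho+\kappa)}\;m_\lambda .$$

The same expression gives the Macdonald polynomial for generic nearby $(\alpha,g)$, and its denominators do not vanish at our parameters.

ii. No value of $g>0$ was excluded. In particular, the proof needs no limiting argument when $q$ is a root of unity.

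## 5. Miscellanea

### 5.1. The eigenfunction transform

Let $\mathcal F$ be the operator in $L^2(\rho+\Lambda_M^+)$ with matrix $[\Psi_\lambda(\rho+\mu)]$, and let $\mathcal E_r$ be multiplication by $\operatorname{Re}E_r$. The matrix of $\hat{\mathcal H}_r$ is real and symmetric, so Theorem 2.2 gives

$${}^t\mathcal F=\mathcal F,\qquad\mathcal F^*=\mathcal F^{-1},\qquad\mathcal F\hat{\mathcal H}_r=\mathcal E_r\mathcal F .$$

These are the relations (5.3a) and (5.3b) in which [DV] summarizes its results. Proposition 4.4 is the terminating Aomoto-Ito-Macdonald sum [DV, Proposition A.3].

### 5.2. Two particles

For $N=1$, the operator $\hat{\mathcal H}_1$ is a Jacobi matrix, $\sigma$ reverses the lattice, and $\chi$ alternates in sign. Relation (4.6) then says that the numbers $\chi(\mu)\Delta(\mu)$ are proportional to the coefficients of the $M$-th divided difference at the nodes $E_1(\rho+\mu)$. The same relation for $w$ is the classical description of the spectral weights of a persymmetric Jacobi matrix [BG, GTVZ]. Proposition 4.5 may be viewed as a multivariate form of that description.

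### 5.3. Scope

The proof of Proposition 4.5 uses that $\sigma$ permutes the walls of the alcove transitively. This is special to type $A$, so the argument does not replace [DE] for other root systems. It also proves the symmetry (ii) only for the weights and parameters of the finite model, which are the ones that occur in the theorem.
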